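\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{set}[thm]{Setup}
\newtheorem*{quest}{Main Question}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\bB}{\mathbb B}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
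\newcommand{\MA}{\operatorname{MA}}
\newcommand{\Ca}{\operatorname{Cap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\codim}{\operatorname{codim}}

\title{Uniform strict positivity of K\"ahler-Einstein currents on stable pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the K\"ahler-Einstein current of a stable pair dominates a K\"ahler form, even near the non-klt locus, where its potential is unbounded. The bound is uniform in every stable family over a projective base of any dimension. This completes the answer to a question of Guedj, Guenancia and Zeriahi, which was known at klt points. An example shows that finite energy and a lower Ricci bound do not by themselves imply strict positivity.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{The main problem}
A stable pair is a projective semi-log canonical pair $(X,D)$ such that the $\Q$-divisor $K_X+D$ is ample. By Berman and Guenancia \cite{BG}, it carries a unique K\"ahler-Einstein current $\om_{\rm KE}$. This current is constructed on the components of the normalization, which are log canonical (lc) pairs. There $\om_{\rm KE}=\om+dd^c\vp$, where $\om\in c_1(K_X+D)$ is a K\"ahler form and $\vp$ is the finite energy solution of
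\begin{equation}\tag{KE}\label{KE}
(\om+dd^c\vp)^n=e^{\vp}\mu ,
\end{equation}
$\mu$ being the adapted measure. The potential $\vp$ is bounded for klt pairs \cite{EGZ}, and tends to $-\infty$ along the non-klt locus otherwise.

Guedj, Guenancia and Zeriahi \cite{GGZ} asked the first half of the following question, for all singular K\"ahler-Einstein metrics.

\begin{quest}
Does $\om_{\rm KE}$ dominate a K\"ahler form? If so, is the bound uniform when the pair moves in its moduli space?
\end{quest}

\noindent{\bf Known cases.}

\smallskip\noindent$\bullet$ {\it Klt pairs.} The paper \cite{GGZ} treats globally smoothable klt pairs and, in non-positive curvature, smoothable isolated singularities and klt threefolds. Chen, Chiu, Hallgren, Sz\'ekelyhidi, T\^o and Tong \cite{CCHSTT} then proved strict positivity for all compact klt pairs, in all signs of the curvature; see also \cite{GS}. Their theorem covers a large class of currents with Ricci curvature bounded below, but it requires a bounded potential and an $L^p$ density, $p>1$.

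\smallskip\noindent$\bullet$ {\it Log canonical pairs.} On the simple normal crossing locus, $\om_{\rm KE}$ has cone and cusp singularities \cite{GW}. For limits of smooth varieties, Song \cite[Lemma 7.1]{Song} obtained a lower bound on each metric ball. The most general result we know is due to Fu and Song \cite[Proposition 3.4]{FS}: $\om_{\rm KE}$ is a K\"ahler current on compact subsets of the klt locus. Their constant degenerates as one approaches the non-klt locus.

\smallskip
The difficulty is that the Chern-Lu inequality bounds $\tr_{\om_{\rm KE}}\om$ by $e^{C\operatorname{osc}(\vp-\psi)}$, where $\psi$ is any $\frac12\om$-psh function. One must therefore know $\vp$ up to a \emph{bounded} error. The estimates of \cite{DGG,DFS,Tang} come close to this in several situations, but in general leave an unbounded error.

\subsection*{Statement of the results}

\begin{bigthm}\label{A}
Let $(X,D)$ be a projective log canonical pair such that $K_X+D$ is ample. Then $\om_{\rm KE}$ dominates a K\"ahler form on all of $X$.
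\end{bigthm}

Since the Ricci-flat and positively curved currents live on klt pairs, Theorem \ref{A} and \cite{CCHSTT} together settle the question of \cite{GGZ}. Theorem \ref{A} is the case of a one-point base in our main result, where stable families are understood in the sense of \cite{Kol23}.

\begin{bigthm}\label{B}
Let $f:(\cX,\cD)\to S$ be a stable family over a reduced projective base, and let $\om$ be a K\"ahler form on $\cX$. There exists $c>0$ such that, for every $s\in S$,
\[
\om_{{\rm KE},s}\ \ge\ c\,\om|_{X_s}
\]
as currents on the normalization of $X_s$.
\end{bigthm}

Nothing is assumed about smoothability, the singularities of the general fibre, or the dimension of $S$. In particular the theorem applies to a projective cover of the moduli space of stable pairs that carries a universal family.

The following example shows that these results cannot come from extending the general theorem of \cite{CCHSTT} to finite energy potentials.

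\begin{bigthm}\label{C}
There is a closed positive current $\Theta$ of finite energy in a K\"ahler class of $\bP^1\times\bP^1$, which is a K\"ahler metric outside a smooth curve and satisfies $\Ric\Theta\ge-A\Theta$ as currents for some $A>0$, but is not a K\"ahler current.
\end{bigthm}

To prove Theorem \ref{B}, we determine the fibrewise potentials up to an error which is bounded on the whole family (Theorem \ref{pot}). Roughly, $e^{\vp(x)}$ is the ratio of the capacity to the $\mu$-measure of the region lying as deep as $x$ near the lc centres. The lower bound is Ko{\l}odziej's capacity method \cite{Kolo}, normalized at the scale of that region. The upper bound rests on a Harnack inequality for psh functions along the fibres of a resolution, in the spirit of Izumi's inequality \cite{Iz,BFJ}, and on Koll\'ar's theorem on minimal lc centres \cite{Kol16}. Uniform estimates in semistable charts were used by Y.~Li \cite{Li} for Calabi-Yau degenerations.

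\subsubsection*{Contents}
Section \ref{s1} gives a criterion for strict positivity and proves Theorem \ref{C}. Section \ref{s2} reduces Theorem \ref{B} to the potential estimate. Section \ref{s3} contains two capacity estimates. They are used in Sections \ref{s4} and \ref{s5} to bound the potential from below and from above.

\section{A criterion for strict positivity}\label{s1}

\subsection{K\"ahler-Einstein currents}
We normalize $dd^c\log|z|^2=\delta_0$. Let $(X,D)$ be an lc pair of dimension $n$, and let $\om\in c_1(K_X+D)$ be the restriction of a multiple of a Fubini-Study form. By \cite{BG}, \eqref{KE} has a unique $\om$-psh solution of full Monge-Amp\`ere mass. On $X_{\rm reg}\setminus D$, $\om_{\rm KE}$ is a K\"ahler metric with $\Ric\om_{\rm KE}=-\om_{\rm KE}$.

We write $\MA(u)$ for the non-pluripolar measure $(\om+dd^cu)^n$, and
\[
\Ca(K)=\sup\Big\{\int_K\MA(u):\ u\ \om\text{-psh},\ -1\le u\le0\Big\}.
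\]
The comparison principle \cite[Corollary 2.3]{BEGZ} says that $\int_{\{v<u\}}\MA(u)\le\int_{\{v<u\}}\MA(v)$ whenever $v$ has full mass. In particular, subsolutions of \eqref{KE} lie below the solution. For other basic facts of pluripotential theory we refer to \cite{GZ}.

\subsection{The Chern-Lu argument}

\begin{prop}\label{CL}
Assume that $|\vp-\psi|\le K$ for some $\frac12\om$-psh function $\psi$. Then $\om_{\rm KE}\ge c\,\om$, where $c>0$ depends only on $n$, $K$ and the ambient Fubini-Study metric.
\end{prop}

\begin{proof}
We use the idea of \cite{CCHSTT}: approximate by smooth metrics whose Ricci curvature is bounded below up to an error which is small in $L^1$.

{\it Step 1: approximation.} Let $\pi:Y\to X$ be a log resolution, with $K_Y+\sum d_iE_i=\pi^*(K_X+D)$, which is an isomorphism on $M=Y\setminus\bigcup E_i$. Fix a K\"ahler form $\om_Y$ and write $\mu=\prod|s_i|^{-2d_i}dV$. For $0\le\eta\le\ep$, put $\ep_i=\ep$ if $d_i\ge0$ and $\ep_i=\eta$ if $d_i<0$. Let $\vp_{\ep,\eta}$ be the continuous solution of
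\[
(\pi^*\om+\ep\om_Y+dd^c\vp_{\ep,\eta})^n=e^{\vp_{\ep,\eta}}\prod(|s_i|^2+\ep_i^2)^{-d_i}dV .
\]
By comparison, $\vp_{\ep,0}\ge\vp$ and $\vp_{\ep,0}$ decreases as $\ep\downarrow0$. The limit is a subsolution of \eqref{KE}, so it equals $\vp$. By Dini's theorem the convergence is locally uniform on $M$.

By Ko{\l}odziej's stability theorem we can choose $\eta>0$ so that the smooth function $\vp_\ep:=\vp_{\ep,\eta}$ is within $\ep$ of $\vp_{\ep,0}$. By Savin's perturbation theorem \cite{Sav}, the K\"ahler metrics $g_\ep=\pi^*\om+\ep\om_Y+dd^c\vp_\ep$ converge locally smoothly on $M$ to $\om_{\rm KE}$.

{\it Step 2: the Ricci curvature.} Let $\theta_i$ be the curvature of $\mathcal O(E_i)$. Put $\theta_i^\ep=\theta_i+dd^c\log(|s_i|^2+\ep_i^2)$ and $\chi_\ep=\sum\ep_i^2/(|s_i|^2+\ep_i^2)$. Then $\theta_i^\ep\ge-C\chi_\ep\om_Y$ and $\Ric g_\ep=-g_\ep+\ep\om_Y+\sum d_i\theta_i^\ep$. Hence, for $C'$ large,
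\[
\Ric g_\ep\ge-g_\ep-\beta_\ep,\qquad \beta_\ep:=C'\chi_\ep\om_Y+\sum_{d_i<0}|d_i|\theta_i^\ep\ge0 .
\]
Clearly $\beta_\ep\to0$ locally uniformly on $M$. We claim that $\int_Y\beta_\ep\wedge g_\ep^{n-1}\to0$.

Since $\vp$ has full mass, $\int_M\om_Y\wedge\om_{\rm KE}^{n-1}=[\om_Y]\cdot[\pi^*\om]^{n-1}$ by \cite[\S4]{DDL}. So the measures $\om_Y\wedge g_\ep^{n-1}$ do not concentrate near $\bigcup E_i$, and the integral of the bounded function $\chi_\ep$ against them tends to zero. If $d_i<0$, then $E_i$ is exceptional, so $\int\theta_i^\ep\wedge g_\ep^{n-1}\to E_i\cdot[\pi^*\om]^{n-1}=0$. The claim follows.

{\it Step 3: the maximum principle.} Put $\tau=\tr_{g_\ep}\pi^*\om$ and $\Delta=\tr_{g_\ep}dd^c$. The Chern-Lu inequality for the map from $Y$ to projective space gives
\[
\Delta\log(1+\tau)\ge-A(1+\tau+\tr_{g_\ep}\beta_\ep),
\]
where $A$ depends only on the ambient metric. Also $\Delta(\psi-\vp_\ep)\ge\tau/2-n$ and $\psi-\vp_\ep\le K+1$. Thus $u=\log(1+\tau)+2(A+1)(\psi-\vp_\ep)$ satisfies
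\[
u-\Delta u\le C+A\tr_{g_\ep}\beta_\ep,\qquad C=C(n,A,K),
\]
in the sense of distributions. Therefore $u\le C+b_\ep$, where $b_\ep\ge0$ solves $b_\ep-\Delta b_\ep=A\tr_{g_\ep}\beta_\ep$.

By Step 2, $\int b_\ep g_\ep^n\to0$. Interior elliptic estimates then show that $b_\ep\to0$ locally uniformly on $M$. In the limit, $\log\tr_{\om_{\rm KE}}\om\le C+2(A+1)K$ on $M$. The resulting inequality $\om_{\rm KE}\ge c\,\om$ extends to the normal space $X$, because the potentials are bounded above.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
We let the round metric of the fibres drift along a cusp, as happens for some extremal metrics of Poincar\'e type \cite{AAS}. Let $(z,w)$ be coordinates on $\bP^1\times\bP^1$, and set
\[
\om_w=dd^c\log(1+|w|^2),\qquad \chi=-\log\Big(4-\log\frac{|w|^2}{1+|w|^2}\Big),\qquad \vartheta=\om_w+dd^c\chi .
\]
Then $\vartheta\ge\frac34\om_w$ is a metric on the second factor with a cusp at $w=0$, and $\Ric\vartheta=[w=0]+O(\vartheta)$. The function $b=dd^c\chi/\vartheta$ takes values in $[-\frac13,1]$, and its first two derivatives are bounded with respect to $\vartheta$. With $\sigma=e^\chi/(|z|^2+e^\chi)$ and $\xi=\log|z|^2-\chi$, put
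\[
\Theta=\vartheta+dd^c\log(|z|^2+e^\chi)=\sigma(1-\sigma)\,d\xi\wedge d^c\xi+(1+\sigma b)\vartheta .
\]
This is a K\"ahler metric outside $\{w=0\}$. Its potential is at least $2\chi-C$, so it has finite energy. Moreover
\[
\Ric\Theta=\Ric\vartheta-dd^c\chi+2\,dd^c\log(|z|^2+e^\chi)-dd^c\log(1+\sigma b).
\]
Both $d\sigma$ and $dd^c\sigma$ are bounded with respect to $\Theta$. So the last three terms are $O(\Theta)$, and they put no mass on $\{w=0\}$. Hence $\Ric\Theta\ge-A\Theta$. However, the density of $\Theta$ on the fibre over $w$ is $e^\chi/(|z|^2+e^\chi)^2$, which tends to $0$ at $z=1$ as $w\to0$. \qed

\section{Stable families and their lc centres}\label{s2}

\subsection{Semistable models}
A holomorphic map is \emph{Nash of degree at most $d$} if its graph is contained in an algebraic variety of the same dimension and of degree at most $d$.

\begin{set}\label{setup}
Let $f:\cX\to S$ be a surjective morphism of normal projective varieties with connected fibres, where $S$ is smooth, $\dim S=m$ and $\dim\cX=N=n+m$. Let $\Sigma=\sum\Sigma_a$ be an snc divisor on $S$. Assume that $(\cX,\cD+f^*\Sigma)$ is lc and that $K_{\cX/S}+\cD$ is $f$-ample.

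Let $\pi:Y\to\cX$ be a projective resolution, and $E=\sum E_i$ an snc divisor such that $\pi$ embeds $Y\setminus E$ into $\cX_{\rm reg}\setminus(\cD+f^*\Sigma)$. Assume that $g=f\circ\pi$ is semistable. This means that locally, in Nash coordinates,
\[
E=\Big\{\prod_{i\in I}z_i=0\Big\},\qquad \Sigma_a=\{s_a=0\},\qquad s_a\circ g=\prod_{i\in I_a}z_i ,
\]
where the sets $I_a\subset I$ are disjoint and the other coordinates of $S$ are among the $z_j$, $j\notin I$.
\end{set}

Embed $\cX$ in $\bP^M$ by a multiple of $K_{\cX/S}+\cD+f^*A$, with $A$ sufficiently ample, and let $\om$ be the corresponding multiple of the Fubini-Study form. Fix a metric on $K_{\cX/S}+\cD$ whose curvature agrees with $\om$ on the fibres. It defines adapted measures $\mu_s$.

Let $S^\circ\subset S\setminus\Sigma$ be a dense Zariski open set over which $(X_s,D_s)$ is an lc pair with log resolution $Y_s$. For $s\in S^\circ$, let $\vp_s$ solve \eqref{KE}, and put $M_s=Y_s\setminus E\subset X_s$. From now on, the constants $c$, $C$ and those implicit in $\lesssim$ and $\approx$ are independent of $s\in S^\circ$ and of the points under consideration.

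Fix finitely many charts as in Setup \ref{setup}. We take them to be unit polydiscs, mapped by $\pi$ into bounded parts of affine charts of $\bP^M$, such that the polydiscs of radius $1/100$ cover $Y$. All points considered in a chart will lie in its \emph{inner part}, the polydisc of radius $1/2$. Put $t_i=-\log|z_i|$. We set $I_a=\emptyset$ if $\Sigma_a$ does not appear in the chart.

Let $G$ be the product of the torus $\{u\in(\C^*)^I:\prod_{i\in I_a}u_i=1\ \forall a\}$ with the group of translations in those $z_j$, $j\notin I$, which are not coordinates of $S$. It is connected of dimension $n$, and its local action preserves the fibres of $g$. Fix a Nash parametrization $\zeta\mapsto u(\zeta)$ of a small neighbourhood of $1\in G$ by $4\bB$, where $\bB\subset\C^n$ is the unit ball. We call $B(y)=u(\bB)y$ the \emph{box} at $y$, and put $\gamma_y(\zeta)=\pi(u(\zeta)y)$.

Write $K_Y+\Delta=\pi^*(K_\cX+\cD+f^*\Sigma)$ with $\Delta=\sum(1-\alpha_i)E_i$, so that $\alpha_i\ge0$. In a chart,
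\begin{equation}\label{mu}
\mu_s\approx\prod_{i\in I}|z_i|^{2\alpha_i}\cdot(\text{Haar measure of }G).
\end{equation}

\subsection{Strata}
An \emph{lc stratum} is either $Y$ or a component of an intersection of divisors $E_i$ with $\alpha_i=0$. The images of the proper lc strata are the lc centres of $(\cX,\cD+f^*\Sigma)$. For an lc centre $Z$ and an lc stratum $W$, put
\[
e(Z)=\min\{\dim W':\ W'\text{ an lc stratum},\ \pi(W')=Z\},\qquad r(W)=\dim\pi(W)-\dim g(W).
\]
In a chart, we let $I_0=\{i\in I:\alpha_i=0\}$. For $H\subset I_0$, we let $W_H$ be the stratum given by $z_i=0$, $i\in H$.

\begin{lem}\label{link}
Let $W$ be an lc stratum and $w\in W$. The connected component of $w$ in the fibre of $\pi|_W$ meets an lc stratum $W'\subset W$ such that $\pi(W')\subset Z$ and $\dim W'\le e(Z)$ for every lc centre $Z$ containing $\pi(w)$.
\end{lem}

\begin{proof}
We use Koll\'ar's theorem \cite[Theorem 10]{Kol16}. For a dlt pair which is crepant over a base and has connected fibre over a point $z$, all lc centres which are minimal among those whose image contains $z$ are $\bP^1$-linked. In particular they have the same dimension and the same image.

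Raise the coefficients in $\Delta$ of the exceptional divisors with $\alpha_i>0$ to numbers in $[0,1)$, and run the minimal model program over $\cX$. It contracts exactly these divisors and ends with a crepant dlt model $Y'$ \cite[Theorem 1.8]{Bir}. It is an isomorphism outside these divisors, hence at the generic point of each lc stratum. So the lc strata of $Y$ and $Y'$ correspond birationally, with the same inclusions and the same Stein factorizations over $\cX$. It is therefore enough to prove the lemma on $Y'$.

Pass to an \'etale neighbourhood of $z=\pi(w)$ over which $W$ splits into pieces whose fibres over $z$ are connected or empty. In the piece containing $w$, take an lc stratum which is minimal among those whose image contains $z$. Any stratum mapping onto $Z$ also contains such a minimal stratum, so Koll\'ar's theorem gives the conclusion.
\end{proof}

The image $g(W)$ is a stratum of $(S,\Sigma)$. Let $g(W)^\circ$ be the complement in $g(W)$ of the smaller strata.

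\begin{lem}\label{rank}
\begin{enumerate}
\item Every component of a fibre of $W$ over $g(W)^\circ$ has image of dimension $r(W)$ under $\pi$.
\item If $W'\subset W$, then $r(W')\le r(W)$.
\item If $r\le r(W_H)$, then $\sup_\bB|\wedge^rd\gamma_y|\ge c\prod_{i\in I\setminus H}|z_i(y)|^C$.
\end{enumerate}
\end{lem}

\begin{proof}
Over $g(W)^\circ$, the map $W\to g(W)$ is a proper submersion with connected total space. The numerical dimension of $\pi^*\om$ is thus the same on all components of all fibres. This gives (1).

The supremum in (3) is a continuous semialgebraic function $m_r(y)$. Suppose that the $z_i$, $i\in I$, which vanish at $y$ are exactly those indexed by some $H'\subset I_0$. Then $B(y)$ is open in a fibre of $W_{H'}$ over $g(W_{H'})^\circ$. By (1), $m_r(y)>0$ if and only if $r\le r(W_{H'})$. Continuity of $m_r$ now gives (2). It follows that, in (3), $m_r$ can vanish only where $\prod_{i\in I\setminus H}z_i=0$. We conclude by the {\L}ojasiewicz inequality.
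\end{proof}

\subsection{The model potential}
For each lc centre $Z$, generators of its ideal provide a function $T_Z\ge1$ on $\cX$ such that
\[
dd^cT_Z\le C\om,\qquad T_Z\approx1+|\log\dist(\cdot,Z)| .
\]
Replacing $T_Z$ by the sum of the $T_{Z'}$ with $Z'\subset Z$, we may assume that $T_Z$ increases with $Z$. For a large constant $K$ and $0\le j<N$, define
\[
T_j=K+\sum_{\dim Z\le j}T_Z,\qquad T'_j=K+\sum_{e(Z)\le j}T_Z,\qquad L_a=1+|\log\dist(f(\cdot),\Sigma_a)| .
\]
In a chart, $L_a\approx1+\sum_{i\in I_a}t_i$. Finally put
\[
\fd=\prod_jT_j,\quad \fe=\prod_jT'_j,\quad \fl=\prod_aL_a,\qquad \kappa=\fl/\fd,\quad \fm=\fe/\fl,\qquad \Psi=\log(\kappa/\fm).
\]
Since $\fl$ is constant on the fibres and $dd^c(-\log T_j)\ge-C\om/K$, and similarly for $T'_j$, we can choose $K$ so that $\Psi$ is $\frac12\om$-psh on every $X_s$.

\begin{thm}\label{pot}
In Setup \ref{setup}, there exists $C$ such that $\Psi-C\le\vp_s\le\Psi+C$ on $X_s$ for all $s\in S^\circ$.
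\end{thm}

For instance, if $S$ is a point, this gives $-(n+1)\log T_Z$ near a cone over an abelian variety and $-4\log T_Z$ near a cusp of a Hilbert modular surface, as expected.

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}, assuming Theorem \ref{pot}]
Stable families are preserved by base change. If the base is smooth and $\Sigma$ is any snc divisor on it, then $(\cX,\cD+f^*\Sigma)$ is semi-log canonical \cite[Chapter 4, Corollary 4.55]{Kol23}.

By noetherian induction, we may assume that $S$ is irreducible, and it suffices to prove the estimate over a dense Zariski open subset. We may therefore replace $S$ by an alteration and treat the components of the normalization of $\cX$ one at a time, adding the conductor to $\cD$. We may also assume that each of them has irreducible general fibre.

The semistable reduction theorem \cite{AK,ALT} provides a further alteration of $S$ and a modification of the total space which is semistable, with any prescribed proper closed subset lying in the boundary. The modification is an isomorphism outside the boundary (see \cite{ADK}). We are then in Setup \ref{setup}, and the pull-back of the original K\"ahler form is at most $C\om$. Now apply Proposition \ref{CL} to $X_s$, with $\psi=\Psi|_{X_s}$.
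\end{proof}

We record a counting rule which will be used twice. In a chart, let numbers $\La_i\ge1$, $i\in I$, be given, with $\La_i=1$ for $i\notin I_0$. For $\la\ge1$, $1\le r\le n$ and each $a$, put
\[
W(\la)=W_{\{i:\La_i>\la\}},\qquad \La^{(r)}=\min\{\la\ge1:r(W(\la))\ge r\},\qquad \bar\La_a=\max\big(\{1\}\cup\{\La_i:i\in I_a\}\big).
\]
Exactly $n-r(W(\la))$ of the $\La^{(r)}$, and exactly $\codim g(W(\la))$ of the $\bar\La_a$, exceed $\la$. Hence
\begin{equation}\label{count1}
\log\prod_i\La_i=\int_1^\infty\codim W(\la)\frac{d\la}\la,\qquad
\log\prod_r\La^{(r)}\prod_a\bar\La_a=\int_1^\infty\codim\pi(W(\la))\frac{d\la}\la .
\end{equation}
In the same way, up to bounded errors and with $\max\emptyset=0$,
\begin{equation}\label{count2}
\log\fe(x)=\int_1^\infty\max_{T_Z(x)>\la}(N-e(Z))\frac{d\la}\la,\qquad
\log\fd(x)=\int_1^\infty\max_{T_Z(x)>\la}\codim Z\,\frac{d\la}\la .
\end{equation}

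\section{Two capacity estimates}\label{s3}

Capacities are taken on $X_s$, whose degree is independent of $s$.

\begin{lem}\label{capup}
Let $1\le\la_1\le\dots\le\la_n$, and let $V_r\subset\bP^M$ be algebraic sets of bounded degree with $\dim V_r<r$. If $P\subset X_s$ lies within distance $Ce^{-c\la_r}$ of $V_r$ for each $r$, then $\Ca(P)\lesssim\prod\la_r^{-1}$.
\end{lem}

\begin{proof}
We may assume that $V_r$ has pure dimension $r-1$. Put $V_{n+1}=X_s$. By compactness of the Chow varieties, there are unitary coordinates in which $V_r$ is at distance at least $c$ from $\{x_0=\dots=x_{r-1}=0\}$, for all $r\le n+1$. For $r\le n$, the set $V_r$ is then contained in the zero set of a form $q_r(x_0,\dots,x_r)$ which has a fixed degree $d$, has bounded coefficients, and is monic in $x_r$.

The map $q=(x_0^d:q_1:\dots:q_n):X_s\to\bP^n$ is finite of bounded degree, and $|q|\approx|x|^d$ on $X_s$. So $\om$ differs from a fixed multiple of $q^*\om_{\rm FS}$ by $dd^c$ of a uniformly bounded function. Summing over the fibres of $q$ therefore turns an $\om$-psh function $u$ with $-1\le u\le0$ into a uniformly bounded $C\om_{\rm FS}$-psh function, whose Monge-Amp\`ere measure dominates $q_*\MA(u)$. Hence
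\[
\Ca(P)\lesssim\Ca_{\bP^n}\{|w_r|\le Ce^{-c\la_r}|w|,\ 1\le r\le n\}.
\]
This set can meet the region where $|w_j|$ is maximal only if $\la_1,\dots,\la_j$ are bounded. It is thus covered by $n+1$ affine polydiscs with radii $Ce^{-c\la_r}$, and each of them has capacity $\lesssim\prod\la_r^{-1}$.
\end{proof}

We shall use two classical properties of a Nash function $h$ of bounded degree on the unit disc \cite{Hay,RY}:
\begin{itemize}
\item[(N1)] the supremum of $|h|$ on $\{|\xi|\le\frac12\}$ is at most $C$ times its supremum on $[-\frac14,\frac14]$;
\item[(N2)] if $h$ has no zero, then $|h|\approx|h(0)|$ on $\{|\xi|\le\frac12\}$.
\end{itemize}

\begin{lem}\label{caplow}
Let $\gamma=\gamma_y$ with $y\in M_s$, and assume that $\sup_\bB|\wedge^rd\gamma|\ge e^{-\la_r}$ with $\la_r\ge1$, for $1\le r\le n$. Then, for every Borel set $K\subset X_s$,
\[
{\rm Leb}\big(\bB\cap\gamma^{-1}(K)\big)\lesssim\Big(\Ca(K)\prod\la_r\Big)^2 .
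\]
\end{lem}

\begin{proof}
{\it Step 1: a curved polydisc.} Work in the affine chart $\C^M$. By averaging the logarithms of minors over the unitary groups, we find unitary coordinates on $\C^n$ and $\C^M$ in which the leading $r\times r$ minor of $d\gamma$ has supremum $\gtrsim e^{-\la_r}$ on $\bB$, for all $r$. By (N1) applied on lines, these minors, once normalized, belong to a compact family of non-zero holomorphic functions. So they are all $\gtrsim e^{-\la_r}$ on some ball of radius $c$ in $\bB$. Take the centre of this ball as the origin.

Let $p:\C^M\to\C^n$ be the projection onto the first $n$ coordinates. Let $Q_r$ be the restriction to $\C^r\times0$ of the first $r$ components of $\gamma$. Near any point of half of our ball, $Q_r$ has a local inverse, defined on a ball of radius $\ep_r=e^{-A\la_r}$ and with image of diameter at most $c/4n$. Here $A$ is a large uniform constant.

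We define inductively domains $D_r\subset\C^r$ and holomorphic sections $\sigma_r:D_r\to\C^r\times0$ of $Q_r$, starting from $\sigma_0=0$. Let $h_r$ be the $r$-th component of $\gamma\circ\sigma_{r-1}$. Put $w_r=x_r-h_r(x')$ for $x'\in D_{r-1}$, and $D_r=\{x'\in D_{r-1},\ |w_r|<\ep_r\}$. Let $\sigma_r(x',x_r)$ be the value at $(x',x_r)$ of the local inverse of $Q_r$ at $\sigma_{r-1}(x')$. In the end, $p$ has a holomorphic section over $D_n$ with image in $\gamma(\bB)$, and $(w_1,\dots,w_n)$ identifies $D_n$ with a polydisc.

{\it Step 2: a test function.} On a fixed large ball of $\C^n$, put $G_0=-\infty$ and
\[
G_r=\max\big\{B(G_{r-1}+1),\ \la_r^{-1}\log(|w_r|/\ep_r)\big\}\ \text{ over }D_{r-1},\qquad G_r=B(G_{r-1}+1)\ \text{ elsewhere}.
\]
The second term in the maximum is bounded above by a uniform constant, which we may take to be $B/2$. By induction $G_r\ge0$ outside $D_r$, so the two definitions glue to a psh function $G_r\le C$.

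On $D_n$ we have $G_n=\max_r\{B^{n-r}\la_r^{-1}\log(|w_r|/\ep_r)+c_r\}$ with constants $c_r\ge0$. Therefore $\max(G_n,-1)$ has Monge-Amp\`ere mass $\gtrsim\prod\la_r^{-1}$ on $D_n$. Pull this bounded function back by $p$, and glue it to a fixed multiple of $\log(1+|x|^2)$ minus a constant, outside a ball containing $\gamma(\bB)$. This gives
\[
\kappa_0:=\Ca(\gamma(\bB))\gtrsim\prod\la_r^{-1}.
\]

{\it Step 3: volume and capacity.} We may assume that $K$ is compact and not pluripolar, and that $R:=(\kappa_0/2\Ca(K))^{1/n}\ge1$. Let $h$ be the regularized upper envelope of the $\om$-psh functions which are $\le0$ on $X_s$ and $\le-R$ on $K$. Then $\MA(h)$ is carried by $K\cup\{h=0\}$, so
\[
\int_{\{h<0\}}\MA(h)\le R^n\Ca(K)=\kappa_0/2 .
\]
Suppose that $h<-1$ on $\gamma(\bB)$. For any $\om$-psh $u$ with $-1\le u\le0$, we would have $\gamma(\bB)\subset\{h<u\}\subset\{h<0\}$. The comparison principle would give $\kappa_0\le\kappa_0/2$, which is absurd.

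So $\sup_\bB h\circ\gamma\ge-1$, and compactness of psh functions gives $\int_\bB|h\circ\gamma|^{2n}\le C$. As $h=-R$ almost everywhere on $K$, we get ${\rm Leb}(\bB\cap\gamma^{-1}K)\lesssim R^{-2n}$.
\end{proof}

\section{The lower bound}\label{s4}

Fix $s\in S^\circ$ and $x\in M_s$, and write $\kappa=\kappa(x)$ and $\fm=\fm(x)$. For a small uniform $\ep>0$, the function
\[
\ell=-\ep\sum_ZT_Z/T_Z(x)
\]
is $\frac12\om$-psh, and $\ell(x)\ge-C$.

\begin{claim}\label{volcap}
For every Borel set $K\subset X_s$, we have $\int_Ke^\ell d\mu_s\lesssim\fm\cdot\min\{1,(\Ca(K)/\kappa)^2\}$.
\end{claim}

\begin{proof}
It suffices to work in one chart, in the region where the $t_i$, $i\in I_0$, are in a given order, say $t_1\ge\dots\ge t_k$. Put $Z_l=\pi(W_{\{1,\dots,l\}})$ and $\La_l=T_{Z_l}(x)$, so that $\La_1\ge\dots\ge\La_k$. Put $\La_i=1$ for $i\notin I_0$, and $R=1+\sum_{i\in I}t_i/\La_i$. In our region $T_{Z_l}\gtrsim t_l$. So \eqref{mu} gives
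\[
e^\ell\mu_s\lesssim e^{-cR}\cdot{\rm Haar}.
\]
If $W(\la)\ne Y$, then $Z=\pi(W(\la))$ satisfies $T_Z(x)>\la$ and $e(Z)\le\dim W(\la)$. By \eqref{count1}, \eqref{count2} and the definition of $R$,
\begin{equation}\label{ineqs}
\prod_i\La_i\lesssim\fe(x),\qquad \prod_r\La^{(r)}\prod_a\bar\La_a\lesssim\fd(x),\qquad L_a\lesssim R\bar\La_a .
\end{equation}

Let $y\in M_s$ be a point of the region. Apply Lemma \ref{rank}(3) with $H=\{i:\La_i>\La^{(r)}\}$. It shows that Lemma \ref{caplow} applies to $\gamma_y$ with $\la_r=CR(y)\La^{(r)}$. By \eqref{ineqs}, $\prod\la_r\lesssim R(y)^N/\kappa$. Thus
\[
\int_{K\cap B(y)}e^\ell d\mu_s\lesssim e^{-cR(y)}R(y)^{2N}\min\{1,(\Ca(K)/\kappa)^2\}.
\]
In each non-empty $I_a$, choose an index $i(a)$ with $\La_{i(a)}=\bar\La_a$. On $Y_s$, the $t_{i(a)}$ are determined by the other $t_i$. So we can cover the region by boxes $B(y)$, with a bounded number of centres $y$ in each unit cube of these other variables. Using \eqref{ineqs} again,
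\[
\sum_ye^{-cR}R^{2N}\lesssim\frac{\prod_a\bar\La_a}{\fl(x)}\sum_ye^{-cR}R^{3N}\lesssim\frac{\prod_i\La_i}{\fl(x)}\lesssim\fm .\qedhere
\]
\end{proof}

Put $v=\vp_s-\Psi(x)$, so that $\MA(v)=(\kappa/\fm)e^v\mu_s$, and let $U_\rho=\{v<\ell-\rho\}$. Let $u$ be $\om$-psh with $-1\le u\le0$, and let $0<\delta\le\frac12$. Then
\[
U_{\rho+\delta}\subset\{v<\ell+\delta u-\rho\}\subset U_\rho,\qquad \MA(\ell+\delta u)\ge\delta^n\MA(u).
\]
By the comparison principle and Claim \ref{volcap}, the function $F(\rho)=\Ca(U_\rho)/\kappa$ satisfies
\[
\delta^nF(\rho+\delta)\le Ce^{-\rho}\min\{1,F(\rho)^2\}.
\]
The usual iteration \cite[\S2]{EGZ} gives $F(\rho_0)=0$ for a uniform $\rho_0$. Hence $v\ge\ell-\rho_0$ almost everywhere, and so everywhere. Evaluating at $x$ yields $\vp_s(x)\ge\Psi(x)-C$. This is the lower bound in Theorem \ref{pot}.

\section{The upper bound}\label{s5}

\subsection{Harnack inequalities}
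In this subsection and the next one, $v\le-1$ is a $C_1\om$-psh function on $X_s$, where $C_1$ is a fixed constant. We also view $v$ as a function on $Y_s$. Locally, after adding a bounded potential, we may treat $v$ as psh; this changes $|v|$ by a bounded factor.

\begin{lem}\label{torus}
Let $y,y'\in M_s$ lie in one chart, with $t_i(y')\lesssim t_i(y)$ for all $i\in I$. Then the mean of $|v|$ over $B(y')$ is $\lesssim|v(y)|$. The same holds for boxes of the subgroup $G'\subset G$ acting on a given set of coordinates $I'\subset I$, provided that $y'\in G'y$.
\end{lem}

\begin{proof}
The values of $t$ on $Y_s$ form the intersection of the positive orthant with an affine space. Let $F(t)$ be the mean of $|v|$ over the product of the corresponding compact torus with the polydisc of radius $3/4$ in the translation variables. Then $F$ is concave and positive. The torus is connected, so the sub-mean value inequality along a bounded chain of boxes gives $F(t)\lesssim|v(y)|$ for some $t$ close to $t(y)$.

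If $t'$ is another value and $\theta=\min_it_i/t'_i<1$, then $t=\theta t'+(1-\theta)t''$ with $t''$ in the closed orthant. Hence $F(t')\le F(t)/\theta$. Apply this to all $t'$ close to $t(y')$. The proof for $G'$ is the same.
\end{proof}

A \emph{chain} is a sequence of discs $D_0,\dots,D_k\subset\C$ with bounded overlap, such that consecutive discs have comparable radii and share a definite fraction of their area.

\begin{lem}\label{chain}
Let $\la\ge1$, and let $D_0,\dots,D_k$ be a chain with $k\lesssim\la$. Let $h:\bigcup D_j\to X_s$ be a Nash map of bounded degree whose image has diameter $\lesssim e^{-\la}$. If $\xi_0$ is the centre of $D_0$, then $\inf_{D_k}|v\circ h|\lesssim|v(h(\xi_0))|$.
\end{lem}

\begin{proof}
If $\la$ is bounded this follows from the sub-mean value inequality, so assume that $\la$ is large. The union of the discs is an open subset of a compact Riemann surface, to which $h$ extends with bounded degree. Take affine coordinates $x$ centred at $h(\xi_0)$. On $\{|x\circ h|<1\}$, the function $w=\log|v\circ h|$ satisfies $\Delta w\le-|\nabla w|^2$. Hence $\int\eta^2|\nabla w|^2\le4\int|\nabla\eta|^2$ for any cut-off function $\eta$.

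Take $\eta=\min\{1,2\la^{-1}(-\log|x\circ h|)_+\}$, which equals $1$ on the discs. The flux of $\log|x\circ h|$ through each of its level sets is bounded in terms of the degree. So $\int|\nabla\eta|^2\lesssim1/\la$, and $w$ has energy $\lesssim1/\la$ on the discs.

By the Poincar\'e and Cauchy-Schwarz inequalities, the means of $w$ over $D_0$ and over $D_k$ differ by at most $C\sqrt{k/\la}\lesssim1$. Since $w$ is superharmonic, its mean over $D_0$ is at most $w(\xi_0)$.
\end{proof}

\begin{lem}\label{steer}
Let $\la$ be large. Let $y,y'\in M_s$ lie in one chart, with $|y-y'|\le e^{-\la}$ and $t_i(y')\lesssim t_i(y)$ for all $i\in I$. Then $|v(uy')|\lesssim|v(y)|$ for some $u\in G$ within distance $e^{-\la}$ of $1$.
\end{lem}

\begin{proof}
Let $I'=\{i\in I:t_i(y)\ge\la/2\}$. For $i\in I\setminus I'$ we have $z_i(y')/z_i(y)=1+O(e^{-\la/2})$. So there is $\hat y\in G'y$ with $z_i(\hat y)/z_i(y')=1+O(e^{-\la/2})$ for all $i\in I$. Lemma \ref{torus} gives a point $y_1$ in the $G'$-box at $\hat y$ with $|v(y_1)|\lesssim|v(y)|$.

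In each $I_a$, eliminate a coordinate for which $t_i(y)$ is largest. In the remaining coordinates of $Y_s$, consider the affine disc $\xi\mapsto y'+\xi(y_1-y')$, $|\xi|<2$. Along it, the coordinates in $I'$ are $O(e^{-\la/2})$ and the others vary by $O(e^{-\la/2})$. Apply Lemma \ref{chain} to a chain of $O(\la)$ discs going from $\xi=1$ to a disc contained in $\{|\xi|<ce^{-\la}\}$.
\end{proof}

\subsection{Reaching a deepest stratum}
Fix $x\in M_s$. Let $W$ be an lc stratum and $J=\{i:W\subset E_i\}$. Let $\la$ be large, and let numbers $\La_i\ge\la$, $i\in J$, be given. We say that $w\in W$ is \emph{reached} if there is $y\in M_s$ with
\[
|v(y)|\lesssim|v(x)|,\qquad \dist(y,w)\le e^{-c\la},\qquad t_i(y)\gtrsim\La_i\quad(i\in J).
\]
The constants here will be weakened a bounded number of times.

\begin{lem}\label{fibre}
Assume that for each $a$,
\begin{equation}\label{star}
\text{either }L_a\lesssim\la,\quad\text{or }\La_i\gtrsim L_a\text{ for some }i\in J\text{ with }g(E_i)\subset\Sigma_a .
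\end{equation}
If $w\in W$ is reached, then so is every point in its connected component of the fibre of $\pi|_W$.
\end{lem}

\begin{proof}
{\it Step 1: arcs.} By Hardt's theorem \cite[\S9.3]{BCR}, any two points of the component are joined within it by a semialgebraic path of bounded complexity. Cut the path into a bounded number of arcs $\gamma:[\xi_-,\xi_+]\to W$. We take each arc to lie in one of the polydiscs of radius $1/100$, to be parametrized by a real coordinate with $|\gamma'|\le C$, and to be algebraic of bounded degree.

Cut further, in particular at the real parts of the singular points and zeros of the coordinates $\gamma_i$. We may then assume that:
\begin{itemize}
\item $\gamma$ extends holomorphically to the vertical strip over $(\xi_-,\xi_+)$;
\item each $\gamma_i$, $i\in I$, is identically zero or has no zero on this strip;
\item for each $a$, a fixed index realizes $\min_{i\in I_a}|\gamma_i|$ along the arc.
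\end{itemize}
It suffices to show that if $\gamma(\xi_-)$ is reached, by a point $y$, then so is $\gamma(\xi_+)$.

Let $\la'\in[c'\la,c\la]$ be a number to be chosen shortly. If $\xi_+-\xi_-\le4e^{-\la'}$, then $y$ itself works. Otherwise, take a chain of $O(\la)$ discs with real centres running from $\xi_0=\xi_-+e^{-\la'}$ to $\xi_+-e^{-\la'}$, each radius being a small fixed multiple of the distance from the centre to $\{\xi_-,\xi_+\}$.

By (N1), $|\gamma'|\le C$ on these discs. So they are mapped into the chart, and $\pi\circ\gamma$ is constant on them. By (N2), each $|\gamma_i|$, $i\in I$, varies by a bounded factor on each disc. On the whole chain it therefore stays within a factor $e^{C_2\la'}$ of its value at the midpoint, for a uniform $C_2\ge1$. Call $i$ \emph{large} if that value is at least $e^{-2C_2\la'}$. On the chain, $t_i\le3C_2\la'$ if $i$ is large, and $|\gamma_i|\le e^{-\la'}$ if it is not.

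By the pigeonhole principle, we can choose $\la'$ so that none of the numbers $-\log|s_a|$, for the coordinates $s_a$ of $s$, lies in $[\la'/4,12NC_2\la']$.

{\it Step 2: a nearby curve in $Y_s$.} The constant point $s'=g(\gamma)$ is within $Ce^{-\la'}$ of $s$. In each non-empty $I_a$ we select an index $i(a)$ as follows.

(a) Suppose that $-\log|s_a|<\la'/4$. Then $s_a/s'_a=1+O(e^{-\la'/2})$, all indices of $I_a$ are large, and none is in $J$. Take any $i(a)\in I_a$.

(b) Suppose that $-\log|s_a|>12NC_2\la'$. If the second alternative of \eqref{star} holds, let $i(a)$ be the index it provides. Otherwise let $i(a)$ minimize $|\gamma_i|$. In both cases $|\gamma_{i(a)}|\lesssim e^{-\la'/N}$ on the chain, and $t_{i(a)}(y)\gtrsim L_a$.

Define a curve $\gamma^*$ in $Y_s$ over the chain. For $i\in I$ different from all the $i(a)$, put
\[
\gamma^*_i=e^{-c''\La_i}\ \text{ if }i\in J,\qquad \gamma^*_i=\gamma_i\ \text{ if }i\text{ is large},\qquad \gamma^*_i=e^{-\la'}\ \text{ otherwise}.
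\]
The translation variables are those of $\gamma$. The remaining coordinates are determined by the equations of $Y_s$.

In case (a), $\gamma^*_{i(a)}=\gamma_{i(a)}s_a/s'_a$. In case (b), note that $\La_i\lesssim t_i(y)\le-\log|s_a|$ for $i\in J\cap I_a$. So, for $c''$ small, $t_{i(a)}\ge-\frac12\log|s_a|$ along $\gamma^*$. Consequently $\gamma^*$ is a Nash curve of bounded degree in $M_s$ and, with a smaller $c$,
\[
|\gamma^*-\gamma|\le e^{-c\la},\qquad t_i(\gamma^*)\gtrsim\La_i\quad(i\in J).
\]

{\it Step 3: conclusion.} Put $y'=\gamma^*(\xi_0)$, so that $|y-y'|\le e^{-c\la}$ after decreasing $c$. We check that $t_i(y')\lesssim t_i(y)$ for all $i\in I$. For the indices $i(a)$ of case (b), and for the other $i\in J$, this holds by construction. For the remaining indices, $t_i(y')\lesssim\la$, and the inequality follows from $|y-y'|\le e^{-c\la}$.

Lemma \ref{steer} gives $u\in G$, within $e^{-c\la}$ of $1$, with $|v(uy')|\lesssim|v(x)|$. Since $\pi\circ\gamma$ is constant, the image of $\pi\circ(u\gamma^*)$ has diameter $\lesssim e^{-c\la}$. Lemma \ref{chain} now gives a point of $u\gamma^*$ over the last disc at which $|v|\lesssim|v(x)|$. This point shows that $\gamma(\xi_+)$ is reached.
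\end{proof}

\begin{prop}\label{izumi}
There is a Borel set $P\subset M_s$ such that
\[
\mu_s(P)\gtrsim\fm(x),\qquad \Ca(P)\lesssim\kappa(x),
\]
and such that, on $P$, we have $|v|\lesssim|v(x)|$ and $T_Z\gtrsim T_Z(x)$ for every lc centre $Z$.
\end{prop}

\begin{proof}
Let $C_0$ be a large uniform constant. List the lc centres with $T_Z(x)\ge C_0$ as $Z^1,\dots,Z^k$, so that $\la_l=T_{Z^l}(x)$ is non-increasing.

{\it Step 1: a flag of strata.} We construct lc strata $Y=W_0\supset W_1\supset\dots\supset W_k$ and points $w_l\in W_l$, starting with $w_0=x$. A divisor $E_i$ which contains $W_l$ but not $W_{l-1}$ receives the weight $\La_i=\la_l$. For $l\ge1$ we require that:
\begin{itemize}
\item $\pi(W_l)\subset Z^l$ and $\dim W_l\le e(Z^l)$;
\item $\dist(\pi(w_l),x)\le e^{-c\la_l}$, and $w_l$ is reached, with $\la=\la_l$.
\end{itemize}

Suppose that $W_l$ and $w_l$ are constructed, and let $\la=\la_{l+1}$. Then $\pi(w_l)$ is within $e^{-c\la}$ of $Z^{l+1}$. As $C_0$ is large, the {\L}ojasiewicz inequality on the compact manifold $W_l$ gives $w'\in W_l\cap\pi^{-1}(Z^{l+1})$ within $e^{-c\la}$ of $w_l$, for a smaller $c$. So $w'$ is reached.

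Condition \eqref{star} holds for $W_l$. Indeed, the components of $f^{-1}(\Sigma_a)$ are lc centres, and unless $L_a\lesssim1$ one of them satisfies $T_Z(x)\gtrsim L_a$. Either $L_a\lesssim\la_{l+1}$, or this centre is $Z^j$ for some $j\le l$. In the latter case $W_j$ lies in a divisor $E_i$ over $\Sigma_a$, and $\La_i\ge\la_j\gtrsim L_a$.

Lemma \ref{link} gives $W_{l+1}\subset W_l$ with the first required property, and a point $w_{l+1}\in W_{l+1}$ in the connected component of $w'$ in its fibre. By Lemma \ref{fibre}, $w_{l+1}$ is reached by some $y$. For the new divisors, $t_i(y)\gtrsim\la$ because $\dist(y,w_{l+1})\le e^{-c\la}$. This completes the induction.

{\it Step 2: the set $P$.} Work in a chart containing $w_k$ and the point $y$ which reaches it; if $k=0$, take $y=x$. Put $\La_i=1$ for the indices which have received no weight. Then $t_i(y)\gtrsim\La_i$ for all $i\in I$, so $\bar\La_a\lesssim L_a$. The argument given for \eqref{star} shows that $\bar\La_a\gtrsim L_a$.

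For $\la\ge C_0$, we have $W(\la)=W_l$, where $l$ is the last index with $\la_l>\la$. By \eqref{count1}, \eqref{count2} and Step 1,
\begin{equation}\label{reverse}
\prod_i\La_i\gtrsim\fe(x),\qquad \prod_r\La^{(r)}\gtrsim\fd(x)/\fl(x).
\end{equation}

For each $a$ with $L_a$ larger than a suitable constant, eliminate a variable $t_i$, $i\in I_a$, with $\La_i=\bar\La_a$. For the other $a$, keep the variables in $I_a$ close to their values at $y$. Let every remaining $t_i$ range over $[1+c\La_i,2+2c\La_i]$, with $c$ small. Then $t_i\approx\La_i$ for all $i\in I$, including the eliminated ones.

We obtain in this way a union $P'\subset M_s$ of disjoint boxes, of Haar measure $\approx\prod_i\La_i/\fl(x)$, on which $t_i\approx\La_i$ for all $i$. Since $\La_i=1$ when $\alpha_i>0$, \eqref{mu} and \eqref{reverse} give $\mu_s(P')\gtrsim\fm(x)$. By Lemma \ref{torus}, the mean of $|v|$ on each box is $\lesssim|v(x)|$. So $|v|\lesssim|v(x)|$ on a subset $P\subset P'$ of at least half the measure. As $\pi(W_l)\subset Z^l$, we have $T_{Z^l}\gtrsim\la_l$ on $P$. For the other centres, $T_Z(x)\le C_0$.

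{\it Step 3: the capacity.} Suppose that $\La^{(r)}>1$, and let $H=\{i:\La_i\ge\La^{(r)}\}$, so that $r(W_H)<r$. Setting the coordinates $z_i$, $i\in H$, equal to zero moves the points of $P$ by $O(e^{-c\La^{(r)}})$. It sends all of them into one fibre of $W_H$ over $g(W_H)^\circ$. By Lemma \ref{rank}(1), the image of this fibre has dimension less than $r$, and its degree is bounded. Lemma \ref{capup} and \eqref{reverse} give $\Ca(P)\lesssim\kappa(x)$.
\end{proof}

\subsection{End of the proof of Theorem \ref{pot}}
For small $\ep>0$, let $\Phi=\vp_s-\ep\sum_ZT_Z$. The number $\Gamma=\sup_{M_s}(\Phi-\Psi)$ is finite. It suffices to bound it independently of $\ep$ and $s$. Choose $x\in M_s$ with $\Phi(x)-\Psi(x)\ge\Gamma-1$.

Let $T$ range over the $2N$ functions $T_j$ and $T'_j$. For a constant $B\ge2$ to be fixed below, put
\[
h=\max_{T:\ T(x)\ge B}\big(1-B\,T/T(x)\big),
\]
with $h=-\infty$ if there is no such $T$. Then $h\le1$, and $h$ is $C_1\om$-psh for some $C_1\ge2$ which is independent of $B$.

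On $U=\{h<\frac12\}$, every $T$ satisfies $T\ge T(x)/2B$. Hence, on $U$,
\[
\Phi\le b:=\Psi(x)+\Gamma+2N\log2B .
\]
Define $v=\max(\Phi-b,h)$ on $U$, and $v=h$ outside $U$. The two definitions agree where $0\le h<\frac12$. So $v$ is $C_1\om$-psh on $X_s$, with $v\le1$ and $v(x)\ge-1-2N\log2B$.

Apply Proposition \ref{izumi} to $v-2$. On the resulting set $P$ we have
\[
v>-C_3\log B\qquad\text{and}\qquad h\le1-B/C_3,
\]
where $C_3$ is independent of $B$. Fix $B$ so large that $1-B/C_3<-C_3\log B$. Then the uniformly bounded $C_1\om$-psh function $u=\max(v,-C_3\log B)$ equals $\Phi-b$ near $P$. Therefore, on $P$,
\[
(C_1\om+dd^cu)^n\ge(\om+dd^c\vp_s)^n\ge e^\Phi\mu_s\gtrsim e^{\Psi(x)+\Gamma}\mu_s .
\]
Integrating over $P$, we find
\[
e^{\Psi(x)+\Gamma}\,\fm(x)\lesssim\Ca(P)\lesssim\kappa(x).
\]
Since $e^{\Psi}=\kappa/\fm$, this says that $\Gamma\le C$. Letting $\ep\to0$ gives $\vp_s\le\Psi+C$ on $M_s$, hence on $X_s$. Theorem \ref{pot} is proved, and with it Theorems \ref{A} and \ref{B}. \qed

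\end{document}
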